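\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremp}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\newtheorem{definition}{Definition}

\def\rr{\mathbb{R}}
\def\LL{\mathcal{L}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\df}{def}

\title{Optimal tolerance for colorful Tverberg partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given $N$ color classes of $r$ points each in $\rr^d$, we look for a colorful partition into $r$ parts whose convex hulls keep a common point whenever $t$ classes are removed. For all fixed $r$ and $d$, we determine the largest $t$ that can be guaranteed, up to a polylogarithmic factor in the second-order term. It is $q(r,d)N-\tilde\Theta(N^{1/2-1/(2D)})$, where $q(r,d)$ is an explicit constant, $D=\max\{d-r+1,1\}$ for $r\ne3$, and $D=d$ for $r=3$. The leading term answers a question of Sarkar and Sober\'on. We remove the logarithms when $r=2$ and when $d+1$ divides $r\neq 3$, and we show that they cannot be removed in general.
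\end{abstract}

\maketitle

\section{Introduction}

A large enough set of points in $\rr^d$ can be divided into any prescribed number of parts whose convex hulls overlap. The exact threshold was found by Tverberg.

\begin{theoremp}[Tverberg 1966 \cite{Tve}]
Every set of $(r-1)(d+1)+1$ points in $\rr^d$ can be partitioned into $r$ parts whose convex hulls have a common point.
\end{theoremp}

Such partitions are called \textit{Tverberg partitions}; see \cite{BS} for a survey. Two variations of this theorem meet in this paper. In the first, the points come in color classes of size $r$, and the partition must be \textit{colorful}: every part receives one point from every class. B\'ar\'any and Larman conjectured that $d+1$ classes suffice, and proved it in the plane \cite{BL}. The conjecture is also known when $r+1$ is prime \cite{BMZ} and when $r$ is prime \cite{Sob26}.

In the second variation, which goes back to Larman \cite{Lar}, the convex hulls must still intersect after any $t$ points are deleted. Garc\'ia-Col\'in, Raggi, and Rold\'an-Pensado showed that $rt+o(t)$ points suffice \cite{GRR}. The error term was recently determined with discrepancy theory.

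\begin{theoremp}[Lopez, Sober\'on 2026 \cite{LS}]
For fixed $r,d\ge2$, the least number of points in $\rr^d$ that guarantees a Tverberg partition into $r$ parts resisting the deletion of any $t$ points is $rt+\Theta(t^{1/2-1/(2d)})$.
\end{theoremp}

We study the colorful counterpart, in which whole classes are deleted. The \textit{tolerance} of a colorful partition is the largest $t$ such that it is a Tverberg partition after any $t$ classes are removed, and is $-1$ if it is not a Tverberg partition to begin with. Let $T(N,r,d)$ be the largest $t$ such that any $N$ classes of $r$ points in $\rr^d$ have a colorful partition with tolerance at least $t$. Throughout, $r\ge2$ and $d\ge1$ are fixed, all constants may depend on them, and $\tilde O$ hides a factor $(\log N)^{O(1)}$. We write
\[ m=\min\{r,d+1\}. \]

Divide an $r$-element set $X$ into parts $Z_1,\dots,Z_m$ whose sizes differ by at most one. Let $q(r,d)$ be the probability that a random injection $\sigma:[m]\to X$ has $\sigma(i)\in Z_i$ for some $i$. For $r\le d+1$ this is the probability $p_r$ that a random permutation of $[r]$ has a fixed point. To our knowledge, the best bounds on $T$ so far are the following.

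\begin{theoremp}[Sober\'on 2018 \cite{Sob18}; Sarkar, Sober\'on 2020 \cite{SS}]
We have $T(N,r,d)\ge q(r,d)N-O(\sqrt{N\log N})$. If $r\le d+1$, then $T(N,r,d)\le p_rN$.
\end{theoremp}

Sarkar and Sober\'on asked whether $q(r,d)$ is also the correct constant for $r>d+1$. We show that it is, and we find the exponent of the second-order term for every $r$ and $d$.

\begin{theorem}\label{thm:main}
Let $D=d$ if $r=3$, and $D=\max\{d-r+1,1\}$ otherwise. There is a constant $c>0$ such that
\[ q(r,d)N-\tilde O\big(N^{\frac12-\frac1{2D}}\big)\ \le\ T(N,r,d)\ \le\ q(r,d)N-cN^{\frac12-\frac1{2D}}. \]
\end{theorem}

In contrast with the uncolored problem, the exponent depends on $r$. In $\rr^5$, for instance, it is $3/8$, $2/5$, $1/4$ for $r=2,3,4$, and it is $0$ for all $r\ge5$. It is natural to hope that the logarithms can be dropped. This is true in two families of cases, but false in general.

\begin{theorem}\label{thm:exact}\leavevmode
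\begin{enumerate}
\item[(a)] If $d\ge2$, then $T(N,2,d)=N/2-\Theta\big(N^{\frac12-\frac1{2(d-1)}}\big)$.
\item[(b)] If $d+1$ divides $r$ and $r\ne3$, then $T(N,r,d)=q(r,d)N-\Theta(1)$.
\item[(c)] If $(r,d)=(3g,2g-1)$ with $g\ge3$, then there is a constant $c>0$ such that $T(N,r,d)\le q(r,d)N-c(\log N)^{g-2}$ for infinitely many $N$.
\end{enumerate}
\end{theorem}

We also find the best tolerance of each individual configuration. A \textit{splitting} is a tuple $\ell=(\ell_1,\dots,\ell_m)$ of affine functions on $\rr^d$ with sum zero. For a class $X$, let $w(X,\ell)$ be the probability that a random injection $\sigma:[m]\to X$ has $\ell_i(\sigma(i))>0$ for all $i$. For classes $X_1,\dots,X_N$, put $W(\ell)=\sum_k w(X_k,\ell)$.

\begin{theorem}\label{thm:instance}
The largest tolerance $t$ of a colorful partition of $X_1,\dots,X_N$ satisfies
\[ N-\max_\ell W(\ell)-\tilde O\big(N^{\frac12-\frac1{2d}}\big)\ \le\ t\ \le\ N-\max_\ell W(\ell)-1. \]
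\end{theorem}

The geometric characterization in \cite[Theorem 4.1]{SS} gives the main term of $N-t$ only up to a constant factor when $r>2$.

The averaging argument in Section \ref{sec:leading} extends that of \cite[Section 2]{SS}, and the use of discrepancy for tolerance is due to Lopez and Sober\'on \cite{LS}. The additional difficulty here is to explain why only $d-r+1$ dimensions matter. Section \ref{sec:prelim} sets up the tools and proves Theorem \ref{thm:instance}. Sections \ref{sec:small} and \ref{sec:large} produce partitions with high tolerance. Section \ref{sec:examples} contains the matching examples and some open questions.

\section{The optimal leading term}\label{sec:leading}

The upper bound on the leading term is elementary, so we begin with it. We allow repeated points. Each of our examples depends on finitely many strict inequalities, so it can be perturbed to general position. Put $s=1-q(r,d)$.

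\begin{definition}
Let $A_1,\dots,A_r$ be a colorful partition. A \textbf{labeling} is an injection $\tau:[m]\to[r]$. A class \textbf{survives} a splitting $\ell$ with labeling $\tau$ if, for every $i\in[m]$, the function $\ell_i$ is positive at the point of the class that lies in $A_{\tau(i)}$. We denote the number of surviving classes by $S(\ell,\tau)$.
\end{definition}

For any colorful partition and any $\ell$, a uniformly random labeling satisfies
\begin{equation}\label{eq:average}
\mathbb{E}_\tau\, S(\ell,\tau)=W(\ell).
\end{equation}

\begin{lemma}\label{lem:tolerance}
The tolerance of a colorful partition is $N-1-\max_{\ell,\tau}S(\ell,\tau)$.
\end{lemma}

\begin{proof}
The half-spaces $\{\ell_i>0\}$ have no common point, so removing the classes that do not survive breaks the partition. Conversely, suppose that a nonempty family of classes induces a partition that is not Tverberg. By Helly's theorem, some $m$ of the convex hulls, say $K_{\tau(1)},\dots,K_{\tau(m)}$, have no common point. Separate their product strictly from the diagonal of $(\rr^d)^m$. This gives linear functions $u_i$ with $\sum_i u_i=0$ and $\sum_i\min_{K_{\tau(i)}}u_i>0$. Adding suitable constants with sum zero, we get a splitting that every class of the family survives.
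\end{proof}

\begin{lemma}\label{lem:permanent}
Let $Z_1,\dots,Z_m$ cover an $r$-element set $X$. A random injection $\sigma:[m]\to X$ has $\sigma(i)\notin Z_i$ for all $i$ with probability at most $s$. If equality holds and $r\ne3$, then the sets are pairwise disjoint and their sizes differ by at most one, except that the sizes may be $2,2,0$ when $(r,d)=(4,2)$.
\end{lemma}

\begin{proof}
Put $Z_i=\emptyset$ for $i>m$, and count the bijections $[r]\to X$ that avoid the sets $Z_i$. By Hall's theorem, pairwise disjoint sets can be avoided unless one of them is the whole (nonempty) ground set.

Suppose first that the sets are disjoint, with sizes $n_1,\dots,n_m$. The count is $\sum_j(-1)^je_j(n_1,\dots,n_m)(r-j)!$, where $e_j$ is the elementary symmetric polynomial. Assume $n_1\ge n_2+2$. If $n_1+n_2$ and the other sizes are kept fixed, the count has the form $A+Bn_1n_2$. Here $B$ counts the bijections from $\{3,\dots,r\}$ to an $(r-2)$-element set that avoid disjoint sets of sizes $n_3,\dots,n_m$. Hence moving an element from $Z_1$ to $Z_2$ does not decrease the count, and balanced sizes are optimal.

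The move increases the count unless $B=0$. That requires $n_i=r-2\ge1$ for some $i\ge3$, and so $(n_1,n_2)=(2,0)$. Thus an unbalanced optimum has exactly two nonzero sizes, $2$ and $r-2$, and the move turns it into an optimum with nonzero sizes $1,1,r-2$. The latter must be balanced, which forces $r=3$ or $(r,m)=(4,3)$.

A general cover contains a disjoint cover $Z_i'\subset Z_i$, which proves the inequality. Suppose that equality holds and $y\in Z_i\setminus Z_i'$. If $r\ge4$, all the sets $Z_j'$ have size at most $\lceil r/2\rceil\le r-2$. By Hall's theorem, some bijection with $\sigma(i)=y$ avoids them. This is also clear for $r=2$. Such a bijection does not avoid $Z_i$, a contradiction.
\end{proof}

The sets $Z_i=\{y\in X:\ell_i(y)\le0\}$ cover $X$, so $w(X,\ell)\le s$.

\begin{definition}
A class $X$ is \textbf{perfect} for $\ell$ if $w(X,\ell)=s$, and \textbf{deficient} otherwise. We write $\df(\ell)$ for the number of deficient classes. The \textbf{corners} of $\ell$ are the sets
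\[ C_i=\{y\in\rr^d:\ell_j(y)>0\text{ for all }j\ne i\},\qquad i\in[m]. \]
\end{definition}

Note that $\ell_i<0$ on $C_i$. If $r\ne3$, all points of a perfect class lie in corners, in the numbers described by Lemma \ref{lem:permanent}. Since $w(X,\ell)$ is a multiple of $1/r!$,
\begin{equation}\label{eq:deficit}
W(\ell)\le sN-\df(\ell)/r!.
\end{equation}

We can now answer the question of Sarkar and Sober\'on.

\begin{proposition}\label{prop:leading}
For all $N,r,d$ we have $T(N,r,d)\le q(r,d)N-1$.
\end{proposition}

\begin{proof}
Take $m$ affinely independent points $x_1,\dots,x_m$, and affine functions $\beta_i$ with $\beta_i(x_j)=\delta_{ij}$ and $\sum_i\beta_i=1$. Let each class have $\lfloor r/m\rfloor$ or $\lceil r/m\rceil$ points at each $x_i$. For the splitting $\ell_i=1/m-\beta_i$ we have $x_i\in C_i$, so every class is perfect. Apply \eqref{eq:average} and Lemma \ref{lem:tolerance}.
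\end{proof}

\section{Preliminaries}\label{sec:prelim}

Fix classes $X_k=\{y_{k,1},\dots,y_{k,r}\}$ for $k\in[N]$. The \textit{pattern} of a pair $(\ell,k)$ is the array of signs of the numbers $\ell_i(y_{k,j})$. A small perturbation of $\ell$ preserves all positive signs, so it suffices to consider splittings with no zero signs. These fall into $N^{O(1)}$ cells of a hyperplane arrangement. Let $\LL$ contain one splitting from each cell.

We view $\LL\times[N]$ as an array, with splittings as rows and classes as columns. A \textit{rectangle} is a nonempty subset $\LL'\times I$, and a real function on it has a rank as a matrix. We will cut the array into few rectangles on which the pattern is essentially constant, in the manner of multilevel range searching. Let $D\ge1$ be a fixed integer and $\theta=1-1/D$.

\begin{definition}
A partition of a rectangle $\LL'\times I$ into rectangles $\LL_a\times I_a$ is \textbf{$D$-efficient} if, for some $\Lambda=(\log N)^{O(1)}$,
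\begin{itemize}
\item each column meets at most $\Lambda$ of the rectangles, and
\item each row $\ell$ satisfies $\sum_{a:\,\ell\in\LL_a}|I_a|^\theta\le\Lambda|I|^\theta$.
\end{itemize}
\end{definition}

Splitting the rows into $O(\log N)$ groups, or the columns into $O(1)$ groups, is efficient. If every part of an efficient partition is partitioned efficiently, the values of $\Lambda$ multiply. We may therefore refine a bounded number of times. Our source of efficient partitions is the following result, obtained by iterating \cite[Theorem 3.1]{Chan}; see also \cite[Section 3]{Wang}. A hyperplane \textit{crosses} a cell if the cell has points strictly on both sides of it.

\begin{theorem}[Chan 2012 \cite{Chan}]\label{thm:chan}
There is a constant $b>1$, depending on $D$, with the following property. Given $n$ points in general position and $M$ hyperplanes in $\rr^D$, there is a tree of nested, possibly unbounded, simplicial cells, of bounded degree and depth $O(\log n)$, with $O(1)$ points in each leaf. Level $j$ partitions the points among cells with $O(n/b^j)$ points each, and each given hyperplane crosses $O(b^{j\theta}+\log^{O(1)}(nM))$ cells of level $j$.
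\end{theorem}

For $D=1$ this is a balanced binary tree of intervals.

\begin{lemma}\label{lem:sign}
Let $F$ have rank at most $D+1$ on a rectangle, and let $\eta>0$. There is a $D$-efficient partition such that, on each part, $F$ is within $\eta$ of a function $\pm\sum_ja_j(k)b_j(\ell)$ with $O(1)$ terms and $a_j,b_j\ge0$.
\end{lemma}

\begin{proof}
Write $F(\ell,k)=\phi_\ell(v_k)$ with $v_k\in\rr^{D+1}$ and $\phi_\ell$ linear. Perturb the $v_k$ to generic vectors, changing $F$ by at most $\eta$, and split the columns by the sign of the last coordinate. After rescaling, the columns of one group become $n$ points in general position in $\rr^D$, and the rows become affine functions.

Apply Theorem \ref{thm:chan} to these points and the zero sets of these functions. In row $\ell$, use the maximal cells that are not crossed, and use singletons for the points in crossed leaves. For each cell or singleton, the rows that use it with a given weak sign form a rectangle with its points. Each column meets $O(\log N)$ rectangles. A row uses $\tilde O(b^{j\theta})$ cells of level $j$, each with $O(n/b^j)$ points, so the partition is efficient.

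Finally, intersect each cell with a large box, which gives a polytope with $O(1)$ vertices. Write each of its points as a convex combination of the vertices. The values of $\phi_\ell$ at the vertices have the same weak sign, so this gives the required expression.
\end{proof}

If $\eta$ is smaller than every nonzero value of $|F|$, then on each part either $F\ge0$ throughout or $F\le0$ throughout. We call this refinement \textit{fixing the sign} of $F$. The next lemma deals with sums of larger rank, as long as there is not too much cancellation.

\begin{lemma}\label{lem:sum}
Let $F=\sum_jF_j$ be a sum of $O(1)$ functions of rank at most $D+1$ on a rectangle. There is a $D$-efficient partition in which no part contains both an entry with $F>\frac14\sum_j|F_j|$ and an entry with $F<0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:sign} to each $F_j$. On each part we get nonnegative functions $G_1,\dots,G_M$ of rank at most one, with $M=O(1)$, such that a signed sum $\tilde F=\sum_i\pm G_i$ is close to $F$, and $\sum_iG_i$ is close to $\sum_j|F_j|$. If $\eta$ is small enough, entries of the first kind have $\tilde F>\frac14\sum_iG_i$, and entries of the second kind have $\tilde F<0$.

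Fix the signs of $G_i-\frac{u}{4M}G_{i'}$ for all $i,i'$ and $u=0,\dots,4M$. These functions have rank at most $2\le D+1$. On each new part, one function $G_{i'}$ is the largest throughout. Where it is nonzero, each ratio $G_i/G_{i'}$ stays in an interval of length $1/(4M)$. So $\tilde F/G_{i'}$ varies by at most $1/4$, and it cannot be both negative and larger than $1/4$.
\end{proof}

We call a rectangle \textit{uniform} if all its perfect entries have the same pattern, and \textit{negligible} if at least half of the entries in each of its rows are deficient.

\begin{lemma}\label{lem:hitting}
The rows of a rectangle can be split into $O(\log N)$ groups so that each resulting rectangle is negligible or has a column all of whose entries are perfect.
\end{lemma}

\begin{proof}
Put the rows with at least half of their entries deficient in one group. Each remaining row has no perfect entry in $K$ independent random columns with probability at most $2^{-K}$. There are $N^{O(1)}$ rows, so some $K=O(\log N)$ columns serve them all.
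\end{proof}

To pass from rectangles to colorful partitions we use vector balancing.

\begin{theorem}[Bansal, Dadush, Garg, Lovett 2019 \cite{BDGL}]\label{thm:gsw}
Given vectors $v_1,\dots,v_n$ of Euclidean norm at most $1$ and $x^0\in[-1,1]^n$, there is a random $x\in\{-1,1\}^n$ such that $\mathbb{E}\exp\langle z,\sum_k(x_k-x_k^0)v_k\rangle\le\exp(20\|z\|^2)$ for every vector $z$.
\end{theorem}

The next proof follows the factorization method for discrepancy \cite{Larsen,MNT}, with an identity matrix appended as in \cite{BJMSS}.

\begin{proposition}\label{prop:round}
Suppose that $\LL\times[N]$ has a $D$-efficient partition.
\begin{enumerate}
\item[(a)] If the pattern is constant on each part, then some colorful partition has $S(\ell,\tau)\le W(\ell)+\tilde O(N^{\theta/2})$ for all $\ell\in\LL$ and all $\tau$.
\item[(b)] If each part is uniform or negligible, then some colorful partition has $S(\ell,\tau)\le sN+\tilde O(N^{\theta/2})$ for all $\ell\in\LL$ and all $\tau$.
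\end{enumerate}
\end{proposition}

\begin{proof}
Assign a pattern $P_a$ to each part, so that the number $E(\ell)$ of entries in row $\ell$ whose pattern differs from the assigned one is $0$ in case (a), and at most $2\df(\ell)$ in case (b). In case (b) it is enough to use, in each uniform part, the pattern of its perfect entries.

Number the ways to distribute a class among $A_1,\dots,A_r$ by $\omega=1,\dots,r!$. Take orthonormal vectors $e_{a,\omega}$ and $e'_{k,\omega}$, and put
\[ u_{k,\omega}=\Lambda^{-1/2}\sum_{a:\,k\in I_a}e_{a,\omega}+e'_{k,\omega},\qquad\text{so that }\|u_{k,\omega}\|^2\le2. \]
For each $(\ell,\tau)$ define a vector $z$ as follows. Its coordinate on $e_{a,\omega}$ is $\Lambda^{1/2}$ if $\ell\in\LL_a$ and a class with pattern $P_a$ and distribution $\omega$ survives, and it is $0$ otherwise. Its coordinates on the $e'_{k,\omega}$, which lie in $\{0,\pm1\}$, are chosen so that $\langle z,u_{k,\omega}\rangle$ is the indicator that $X_k$ survives with distribution $\omega$. A row meets at most $\Lambda N^\theta$ parts, so
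\[ \|z\|^2\le r!\,\big(\Lambda^2N^\theta+E(\ell)\big). \]

We choose the distributions $\omega_k$ in rounds $j=1,\dots,r!-1$. Let $\bar u_{k,j}$ be the average of $u_{k,\omega}$ over $\omega\ge j$. Then $\bar u_{k,j}=p\,u_{k,j}+(1-p)\bar u_{k,j+1}$, where $p=1/(r!-j+1)$. In round $j$, apply Theorem \ref{thm:gsw} to the vectors $(u_{k,j}-\bar u_{k,j+1})/4$ of the undecided classes, with $x_k^0=2p-1$. If $x_k=1$, set $\omega_k=j$ and replace $\bar u_{k,j}$ by $u_{k,j}$. Otherwise replace it by $\bar u_{k,j+1}$. The total change in the round is twice the vector in Theorem \ref{thm:gsw}. Classes undecided at the end get $\omega_k=r!$.

By conditioning on successive rounds, $Y=\sum_k(u_{k,\omega_k}-\bar u_{k,1})$ satisfies $\mathbb{E}\exp\langle z,Y\rangle\le\exp(O(\|z\|^2))$ for every vector $z$. For the vector $z$ above, $\langle z,Y\rangle=S(\ell,\tau)-W(\ell)$. A union bound over the $N^{O(1)}$ pairs $(\ell,\tau)$ gives a partition with
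\[ S(\ell,\tau)\le W(\ell)+\tilde O(N^{\theta/2})+O\big(\sqrt{E(\ell)\log N}\big). \]
This proves (a). In case (b) the last term is at most $\df(\ell)/r!+O(\log N)$, and we use \eqref{eq:deficit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:instance}]
The upper bound follows from \eqref{eq:average} and Lemma \ref{lem:tolerance}. For the lower bound take $D=d$. Each of the $mr$ functions $(\ell,k)\mapsto\ell_i(y_{k,j})$ has rank at most $d+1$ and never vanishes. Fix their signs and apply Proposition \ref{prop:round}(a).
\end{proof}

Since $W(\ell)\le sN$, this proves the lower bound in Theorem \ref{thm:main} for $r=3$. For other values of $r$ we lower the ranks by using coordinates adapted to a perfect class. From now on we identify $y\in\rr^d$ with $(y,1)\in V=\rr^{d+1}$, so affine functions become linear functionals on $V$. We write $\|\ell(v)\|_1=\sum_i|\ell_i(v)|$.

\begin{lemma}\label{lem:anchor}
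Let $\ell$ be a splitting, and let $x_i\in C_i$ for every $i\in[m]$. There are linear functionals $\beta_1,\dots,\beta_m$ with $\beta_i(x_j)=\delta_{ij}$ and sum $1$ on $\rr^d$, and positive numbers $\mu_i$ and $f_{ji}$, such that the functionals $\psi_i=\beta_i/\mu_i$ have the following properties.
\begin{enumerate}
\item[(i)] $\ell_i=\sum_{j\ne i}f_{ji}(\psi_j-\psi_i)$.
\item[(ii)] If $\ell_i(y)>0$, then $\psi_i(y)<\max_j\psi_j(y)$. If $y\in C_i$, then $\psi_i(y)>\psi_j(y)$ for all $j\ne i$, and $\beta_i(y)\ge\mu_i$.
\item[(iii)] $\sum_{j\ne i}f_{ji}|\psi_j(v)-\psi_i(v)|\le\|\ell(v)\|_1$ for all $v\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix with rows $\ell(x_1),\dots,\ell(x_m)$ has positive off-diagonal entries and zero row sums. It is the generator of an irreducible Markov chain, so its rows have a unique linear dependence $\sum_j\mu_j\ell(x_j)=0$ up to scaling, and we may take $\mu_j>0$ and $\sum_j\mu_j=1$. Thus the vectors $\ell(x_j)$ form an affine basis of the hyperplane of $\rr^m$ with coordinate sum zero. Let $\beta_j(y)$ be the barycentric coordinates of $\ell(y)$ in this basis, and put $f_{ji}=\mu_j\ell_i(x_j)$ for $j\neq i$. For every $v\in V$ and every real $t$,
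\begin{equation}\label{eq:flow}
\ell_i(v)=\sum_j\mu_j\ell_i(x_j)\,(\psi_j(v)-t).
\end{equation}
Taking $t=\psi_i(v)$ gives (i). Property (ii) follows from (i) and $\sum_j\mu_j\psi_j(y)=1$.

For (iii), keep $t=\psi_i(v)$. Summing the identities \eqref{eq:flow} over a set $U\subset[m]$ of coordinates gives
\[ -\sum_{a\in U}\ell_a(v)=\sum_{j\in U,\ a\notin U}f_{ja}(\psi_j(v)-t)+\sum_{j\notin U,\ a\in U}f_{ja}(t-\psi_j(v)). \]
The left side is at most $\frac12\|\ell(v)\|_1$. For $U=\{j:\psi_j(v)>t\}$ and for $U=\{j:\psi_j(v)\ge t\}$, all terms on the right are nonnegative. The first choice contains the terms of (iii) with $\psi_j(v)>t$, and the second contains those with $\psi_j(v)<t$. Add the two bounds.
\end{proof}

\section{Bounds for the tolerance when $r\le d$}\label{sec:small}

For $r=2$, only the difference of the two points of a class matters. We use the following discrepancy bound.

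\begin{theorem}[Matou\v{s}ek 1995 \cite{Mat}]\label{thm:matousek}
Let $D>1$. If a set system on $N$ elements has $O(n^D)$ traces on every set of $n$ elements, then there are signs $\chi_k=\pm1$ whose sum over every set of the system is $O(N^{1/2-1/(2D)})$ in absolute value.
\end{theorem}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:exact}(a)]
Let $v_k=y_{k,1}-y_{k,2}$ and $R_u=\{k:\langle u,v_k\rangle>0\}$ for $u\in\rr^d$. Given signs $\chi_k$, put $y_{k,1}$ in $A_1$ exactly when $\chi_k=1$. If $X_k$ survives $(\ell,\tau)$, then $\chi_k\langle u,v_k\rangle>0$, where $u$ is the gradient of the function assigned to $A_1$. Hence
\[ S(\ell,\tau)\le\frac N2+\max_u\Big|\sum_{k\in R_u}\chi_k\Big|. \]
The sets $R_u$ have $O(n^{d-1})$ traces on any $n$ indices, so Theorem \ref{thm:matousek} applies for $d\ge3$. For $d=2$, renumber the points so that the nonzero $v_k$ have arguments in $[0,\pi)$, and alternate the signs in angular order. Each $R_u$ is an interval in this order, so the maximum is at most $1$.
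\end{proof}

For $r\ge4$, it is not enough to study the points of a class one at a time. The functionals $\psi_j-\psi_i$ have rank $d-r+3$, which is one more than we can afford. We save the last dimension by evaluating them on suitably weighted differences of two points of the same class.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main} for $4\le r\le d$]
Here $m=r$ and $D=d-r+1$. By Lemma \ref{lem:permanent}, a perfect class has one point in each corner. The pattern of a perfect entry $(\ell,k)$ is thus described by the permutation $\pi$ with $y_{k,\pi(i)}\in C_i$ for all $i$. We build a $D$-efficient partition into uniform and negligible rectangles, and then apply Proposition \ref{prop:round}(b) and Lemma \ref{lem:tolerance}.

\textbf{Step 1: fixing points in the corners.} Apply Lemma \ref{lem:hitting}, set the negligible rectangles aside, and split the rows further by the pattern of the perfect column. Each remaining rectangle has points $x_1,\dots,x_r$ with $x_i\in C_i$ for all its rows. Lemma \ref{lem:anchor} provides $\beta_i,\psi_i,\mu_i,f_{ji}$, which depend on the row. It also shows that the $x_i$ are linearly independent in $V$.

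\textbf{Step 2: choosing weights.} Let $\eta>0$ be smaller than all the numbers $\mu_i$ of all rows. In every row, $\beta_i$ vanishes on the $r-1$ vectors $x_l$ with $l\ne i$. Therefore
\[ (\ell,k)\mapsto\beta_i(y_{k,j})-\eta=\beta_i(y_{k,j}-\eta x_i) \]
has rank at most $d+1-(r-1)=D+1$. Fix the signs of these functions for all $i,j$.

Consider one of the resulting rectangles, and let $\Pi$ be the set of permutations of its perfect entries. If $\pi\in\Pi$, then by Lemma \ref{lem:anchor}(ii) the function $\beta_i(y_{k,\pi(i)})-\eta$ is positive at some entry, so it is nonnegative at all entries. Let $h_1,\dots,h_r$ be the functionals $\beta_1,\dots,\beta_r$ of one arbitrary row of the rectangle. Then $h_i(y_{k,\pi(i)})>0$ for all $i$, all columns $k$, and all $\pi\in\Pi$. Split the columns into $O(1)$ groups according to the order of the numbers
\[ H_k(\pi)=\prod_{i=1}^rh_i(y_{k,\pi(i)}),\qquad\pi\in\Pi. \]

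\textbf{Step 3: separating two permutations.} Let $\pi,\pi'\in\Pi$ be distinct, named so that $H_k(\pi)\le H_k(\pi')$ for all columns in the group. Let $J=\{i:\pi(i)\ne\pi'(i)\}$. For $i\in J$, put
\[ v_{k,i}=\frac{y_{k,\pi'(i)}}{h_i(y_{k,\pi'(i)})}-\frac{y_{k,\pi(i)}}{h_i(y_{k,\pi(i)})}\in\ker h_i. \]
By Lemma \ref{lem:anchor}(i),
\[ \ell_i(v_{k,i})=\sum_{j\ne i}F_{ij}(\ell,k),\qquad\text{where }F_{ij}(\ell,k)=f_{ji}\,(\psi_j-\psi_i)(v_{k,i}). \]
The subspace $\ker h_i$ has dimension $d$ and contains the $r-2$ vectors $x_l$ with $l\ne i,j$. In every row, $\psi_j-\psi_i$ vanishes on these vectors. Hence $F_{ij}$ has rank at most $d-(r-2)=D+1$. Apply Lemma \ref{lem:sum} to the sum $\sum_{j\neq i}F_{ij}$ for each $i\in J$.

We claim that no resulting part contains perfect entries with both permutations. At an entry with permutation $\pi'$, the function $\ell_i$ is negative at $y_{k,\pi'(i)}$ and positive at $y_{k,\pi(i)}$. So $\ell_i(v_{k,i})<0$ for every $i\in J$. At an entry with permutation $\pi$, put
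\[ a_i=\frac{\|\ell(y_{k,\pi(i)})\|_1}{h_i(y_{k,\pi(i)})},\qquad a_i'=\frac{\|\ell(y_{k,\pi'(i)})\|_1}{h_i(y_{k,\pi'(i)})}. \]
Since $\pi(J)=\pi'(J)$, the norms cancel in the product
\[ \prod_{i\in J}\frac{a_i'}{a_i}=\frac{H_k(\pi)}{H_k(\pi')}\le1. \]
So $a_i'\le a_i$ for some $i\in J$. Now $\ell_i(y_{k,\pi'(i)})>0$, and $-\ell_i(y)=\frac12\|\ell(y)\|_1$ for every $y\in C_i$. Using Lemma \ref{lem:anchor}(iii), we get
\[ \ell_i(v_{k,i})>\frac{a_i}2\ge\frac{a_i+a_i'}4\ge\frac14\|\ell(v_{k,i})\|_1\ge\frac14\sum_{j\ne i}|F_{ij}(\ell,k)|. \]
The claim follows from Lemma \ref{lem:sum}. After this is done for all pairs in $\Pi$, every part is uniform.
\end{proof}

\section{Bounds for the tolerance when $r\ge d+1$}\label{sec:large}

Now $m=d+1$. The points $x_1,\dots,x_m$ of Lemma \ref{lem:anchor} span $V$, so the $\beta_i$ are their barycentric coordinates and do not depend on $\ell$.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main} for $r\ge d+1$, $r\ne3$]
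We build a $1$-efficient partition into uniform and negligible rectangles, and apply Proposition \ref{prop:round}(b).

Suppose that a rectangle has points $x_i\in C_i$, $i\in[m]$, common to all its rows. The functions $\beta_i(y_{k,j})/\mu_i-\beta_{i'}(y_{k,j})/\mu_{i'}$ have rank at most two. Once their signs are fixed, every part is uniform by Lemma \ref{lem:anchor}(ii). If $(r,d)\ne(4,2)$, a perfect class meets every corner. Then Lemma \ref{lem:hitting} supplies the points $x_i$, as in Step 1 above, and we are done.

If $(r,d)=(4,2)$, a perfect class meets at least two corners. So Lemma \ref{lem:hitting} supplies, up to renaming the corners, common points $x_1\in C_1$ and $x_2\in C_2$. In each row, choose $g_1=\ell_1+\lambda_1\ell_2$ vanishing at $x_2$, and $g_2=\ell_2+\lambda_2\ell_1$ vanishing at $x_1$. Since $\ell_1+\ell_2+\ell_3=0$, we have $0<\lambda_1,\lambda_2<1$. It follows that $g_i$ is negative on $C_i$ and positive on $C_3$. The functions $g_i(y_{k,j})$ have rank at most two, and we fix their signs. In each part, the set $\{j:y_{k,j}\in C_3\}$ is now the same for all perfect entries.

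If this set is nonempty, a second application of Lemma \ref{lem:hitting} supplies $x_3\in C_3$, and we finish as before. If it is empty, a perfect class has its two points with the smallest values of $\ell_1$ in $C_1$, and the other two in $C_2$. In that case it suffices to fix the signs of $\ell_1(y_{k,j}-y_{k,j'})$, which have rank at most two.
\end{proof}

When $d+1$ divides $r$, the way in which a class can be perfect is essentially unique, and a direct random choice does better.

\begin{proof}[Proof of Theorem \ref{thm:exact}(b)]
The upper bound is Proposition \ref{prop:leading}. For the lower bound we may assume that $N$ is large. Call $\ell\in\LL$ \textit{near} if $\df(\ell)\le N^{2/3}$. For such $\ell$, a list of $K$ random classes has no perfect member with probability at most $N^{-K/3}$. So a bounded list of classes serves all near splittings. We obtain a bounded list of simplices $\xi=(x_1,\dots,x_m)$ such that each near splitting has $x_i\in C_i$, for all $i$, for one of them.

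Fix $\xi$, with barycentric coordinates $\beta_i$. For a generic positive vector $\mu$ and a point $y$ of the configuration, let $c_\mu(y)$ be the index that maximizes $\beta_i(y)/\mu_i$. The maximum is positive, so there are no ties. Given a colorful partition, let $S_\xi(\mu,\tau)$ count the classes whose point in $A_{\tau(i)}$ has $c_\mu\ne i$ for every $i$. By Lemma \ref{lem:anchor}(ii), and after perturbing $\mu$, each near $\ell$ satisfies $S(\ell,\tau)\le S_\xi(\mu,\tau)$ for some $\xi$ and $\mu$.

Call a class \textit{balanced} for $\mu$ if $c_\mu$ takes each value $r/m$ times on it. In that case, $c_\mu$ is the unique maximizer of
\[ \prod_{y\in X_k}\max\{\beta_{c(y)}(y),0\} \]
among the maps $c:X_k\to[m]$ that take each value $r/m$ times. Indeed, dividing each $\beta_i$ by $\mu_i$ multiplies all these products by the same number. So the restriction of $c_\mu$ to a balanced class does not depend on $\mu$. We denote it by $c^*$, and leave $c^*$ undefined on classes that are never balanced.

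We claim that there are $O(j^{m^2})$ maps $c_\mu$ with at most $j$ unbalanced classes, for $j\geq 1$. If $c_\mu(y)=i'\ne i=c^*(y)$, then $y$ belongs to
\[ \{y:\ c^*(y)=i,\ \ \beta_{i'}(y)/\beta_i(y)>\mu_{i'}/\mu_i\}. \]
This set is an initial segment of an order that does not depend on $\mu$. All its points lie in unbalanced classes, so it has at most $rj$ points. Also, if any such map exists, at most $j$ classes are never balanced. Hence $c_\mu=c^*$ outside a fixed set of $O(j)$ points. On that set, $c_\mu$ is determined by the position of each ratio $\mu_{i'}/\mu_i$ among $O(j)$ numbers, which proves the claim.

Group the classes into blocks of size $r!$ so that, for every $\xi$ in the list, the classes of a block have the same map $j\mapsto c^*(y_{k,j})$, or all have $c^*$ undefined. This leaves out $O(1)$ classes, which we distribute arbitrarily. Independently in each block, assign the $r!$ possible distributions to the classes by a random bijection.

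A block of balanced classes contributes exactly $s\,r!$ to $S_\xi(\mu,\tau)$. By Lemma \ref{lem:permanent}, any other block contributes at most $s\,r!-1/r!$ in expectation. If there are $j\ge1$ blocks of the second kind, Hoeffding's inequality shows that the total contribution of the blocks exceeds $sN+L$ with probability at most $e^{-c(j+L)}$, for a constant $c>0$ and any $L\geq0$. By the claim, there are $O(j^{m^2})$ such triples $(\xi,c_\mu,\tau)$. For a large constant $L$, the sum of all these probabilities is less than $1/2$.

If $\ell$ is not near, then \eqref{eq:deficit} and Hoeffding's inequality show that $S(\ell,\tau)>sN$ has probability $e^{-\Omega(N^{1/3})}$. There are only $N^{O(1)}$ such pairs $(\ell,\tau)$. Therefore some colorful partition has $S(\ell,\tau)\le sN+O(1)$ for all $\ell$ and $\tau$.
\end{proof}

\section{Optimality of the second-order term}\label{sec:examples}

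Suppose that a colorful partition has tolerance $q(r,d)N-\Delta$, and that every class is perfect for $\ell$. The numbers $S(\ell,\tau)$ are at most $sN+\Delta$, there are at most $r!$ of them, and their average is $sN$. Therefore
\begin{equation}\label{eq:twosided}
|S(\ell,\tau)-sN|\le r!\,\Delta\qquad\text{for every }\tau.
\end{equation}
We look for configurations with many such splittings. The following lemma is a weighted, spherical form of Alexander's lower bound for half-spaces \cite{Ale}; see also \cite{CMS}. We include a short proof by positive definite kernels.

\begin{lemma}\label{lem:sphere}
There are points $z_1,\dots,z_N$ in the open upper hemisphere of $S^D$ with the following property. For any real numbers $\chi_k$, some $u\in\rr^{D+1}$ orthogonal to none of the $z_k$ satisfies
\[ \Big(\sum_k\chi_k\sgn\langle u,z_k\rangle\Big)^2\ge cN^{-1/D}\sum_k\chi_k^2, \]
where $c>0$ depends only on $D$.
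\end{lemma}

\begin{proof}
Choose the points in a small cap around the pole, so that their inner products are positive and their distances are at least $\rho=\Omega(N^{-1/D})$. For a standard Gaussian vector $u$, the expectation of the left side is
\[ \frac2\pi\sum_{k,l}\chi_k\chi_l\arcsin\langle z_k,z_l\rangle=\frac2\pi\sum_{j\text{ odd}}\alpha_j\sum_{k,l}\chi_k\chi_l\langle z_k,z_l\rangle^j, \]
where $\alpha_j=\Theta(j^{-3/2})$ are the Taylor coefficients of $\arcsin$. Each matrix $(\langle z_k,z_l\rangle^j)$ is positive semidefinite, by the Schur product theorem. If $K$ is a large constant and $j\ge K\rho^{-2}$, then
\[ \sum_{l\ne k}\langle z_k,z_l\rangle^j\le\sum_{l\ne k}e^{-j\|z_k-z_l\|^2/2}\le\sum_{i\ge1}O(i^D)e^{-Ki^2/2}\le\frac12. \]
For these $j$, all eigenvalues of the matrix are at least $1/2$. The corresponding coefficients $\alpha_j$ add up to $\Omega(\rho)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:main} and \ref{thm:exact}(a)]
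For $D=1$ use Proposition \ref{prop:leading}. Assume $D\ge2$, so that $m=r$, and take the points $z_k$ of Lemma \ref{lem:sphere}. We construct classes, each with two distinguished perfect patterns $\epsilon_k=\pm1$, such that:
\begin{itemize}
\item the two patterns have different sets of surviving injections $[r]\to X_k$;
\item for each $u$ orthogonal to no $z_k$, the vector $\epsilon=(\sgn\langle u,z_k\rangle)_k$ or its negative is realized by a splitting;
\item some two opposite vectors $\epsilon$ are both realized.
\end{itemize}

\textbf{The case $r\ne3$.} Write $\rr^d=\rr^{D+1}\times\rr^{r-2}$, with coordinates $(z,t_3,\dots,t_r)$. Let $X_k$ consist of $(z_k,0)$, $(-z_k,0)$, and the unit vectors $e_3,\dots,e_r$ of the second factor. For a small $\gamma>0$, put
\[ \ell_j=\gamma(1-rt_j)\ \ (j\ge3),\qquad\ell_1=\langle u,z\rangle-\frac12\sum_{j\ge3}\ell_j,\qquad\ell_2=-\langle u,z\rangle-\frac12\sum_{j\ge3}\ell_j. \]
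Then $e_j\in C_j$, and the points $(\pm z_k,0)$ lie in $C_1$ and $C_2$, in an order determined by $\epsilon_k=\sgn\langle u,z_k\rangle$. A surviving injection that sends $1$ to the point in $C_2$ does not survive when the order is reversed. Both $u$ and $-u$ may be used, so all three properties hold.

\textbf{The case $r=3$.} Here $D=d$. Let $y_k\in\rr^d$ be such that $(y_k,1)$ is a positive multiple of $z_k$. Up to a global sign, each vector $(\sgn\langle u,z_k\rangle)_k$ equals $(\sgn g(y_k))_k$ for an affine function $g$ that increases strictly along the first axis. Choose one such $g$ for each of these vectors, one that is positive at all $y_k$, and one that is negative at all $y_k$. Take points $x^+$ and $x^-$ far along the first axis, so that $g(x^+)>0>g(x^-)$ for all the chosen functions.

Let $X_k=\{x^+,x^-,y_k\}$ and $\ell=(g-\gamma,\,-g-\gamma,\,2\gamma)$ for a small $\gamma>0$. If $g(y_k)>0$, the surviving injections are those with $\sigma(2)=x^-$. If $g(y_k)<0$, they are those with $\sigma(1)=x^+$. In both cases $w(X_k,\ell)=1/3=s$, and again all three properties hold.

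\textbf{Conclusion.} Fix a colorful partition with tolerance $q(r,d)N-\Delta$. For a splitting that realizes $\epsilon$ we can write
\[ S(\ell,\tau)=\alpha^\tau+\sum_k\chi_k^\tau\epsilon_k,\qquad\chi_k^\tau\in\{0,\pm\tfrac12\}, \]
where $\alpha^\tau$ and $\chi_k^\tau$ do not depend on $\epsilon$. Every injection $[r]\to X_k$ arises from some labeling, so each $k$ has $\chi_k^\tau\ne0$ for some $\tau$. Hence one labeling $\tau$ has at least $N/r!$ nonzero coefficients. By \eqref{eq:twosided} for two opposite vectors, $|\alpha^\tau-sN|\le r!\Delta$. So $|\sum_k\chi_k^\tau\epsilon_k|\le2r!\Delta$ for every realized $\epsilon$. Lemma \ref{lem:sphere} now gives $\Delta=\Omega(N^{1/2-1/(2D)})$.
\end{proof}

The last example comes from Tusn\'ady's problem. Matou\v{s}ek, Nikolov, and Talwar \cite{MNT} proved that, for fixed $g$, there are sets of $N$ points in $\rr^g$ on which every choice of signs has imbalance $\Omega((\log N)^{g-1})$ in some orthant $\{p:p<\zeta\}$, with the coordinatewise order. Replacing coordinates by their ranks, we may take the points in $\mathbb{Z}^g$.

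\begin{proof}[Proof of Theorem \ref{thm:exact}(c)]
Here $m=2g$. Let $x_1,\dots,x_m$ be the vertices of a simplex, with barycentric coordinates $\beta_i$, and let $p_1,\dots,p_n\in\mathbb{Z}^g$. The class $X_k$ consists of the $m$ vertices and, for each $j\in[g]$, the point $y_{k,j}$ of the edge $x_{2j-1}x_{2j}$ at which $\beta_{2j}/\beta_{2j-1}=m^{2p_{k,j}}$. For $\zeta\in(\mathbb{Z}+\frac12)^g$, put
\[ \psi_{2j-1}=\beta_{2j-1},\qquad\psi_{2j}=m^{-2\zeta_j}\beta_{2j},\qquad\ell_i^\zeta=\frac1m\sum_l\psi_l-\psi_i. \]
Then $x_i\in C_i$. The point $y_{k,j}$ lies in $C_{2j-1}$ if $p_{k,j}<\zeta_j$, and in $C_{2j}$ otherwise. Thus every class is perfect for every $\ell^\zeta$.

Let $\Delta(n)=q(r,d)n-T(n,r,d)$, and take a colorful partition with tolerance at least $T(n,r,d)$. For fixed $\tau$, the indicator that $X_k$ survives is a product of $\{0,1\}$-valued functions, each depending on one of the $g$ indicators of $p_{k,j}<\zeta_j$. Its mixed difference $\chi_k^\tau$ in these $g$ variables lies in $\{0,\pm1\}$. For $J\subset[g]$, let $\zeta^J$ be obtained from $\zeta$ by making the coordinates in $J$ very negative. By \eqref{eq:twosided},
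\[ \Big|\sum_{k:\,p_k<\zeta}\chi_k^\tau\Big|=\Big|\sum_{J\subset[g]}(-1)^{|J|}S(\ell^{\zeta^J},\tau)\Big|\le2^gr!\,\Delta(n). \]
For each $k$, the labeling with $y_{k,j}\in A_{\tau(2j)}$ and $x_{2j}\in A_{\tau(2j-1)}$ for all $j$ has $\chi_k^\tau=1$. So some labeling gives nonzero signs to at least $n/r!$ of the points, with imbalance $O(\Delta(n))$ in every orthant.

Starting with $N$ points and repeating this $O(\log N)$ times on the unsigned ones, we sign all the points with imbalance $O(\log N\cdot\max_{n\le N}\Delta(n))$. Therefore $\max_{n\le N}\Delta(n)=\Omega((\log N)^{g-2})$, which implies the statement.
\end{proof}

The recent solution of Tusn\'ady's problem \cite{Lei,Wen} raises the exponent $g-2$ in this argument to $g-3/2$. Outside the cases of Theorem \ref{thm:exact}(a) and (b), our bounds on $q(r,d)N-T(N,r,d)$ differ by a polylogarithmic factor, and we have not been able to close this gap.

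\begin{question}
Is $T(N,r,d)=p_rN-\Theta(N^{1/2-1/(2D)})$ whenever $r\ge3$ and $D\ge2$? When $D=1$, which power of $\log N$ gives the order of $q(r,d)N-T(N,r,d)$?
\end{question}

\end{document}
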